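\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title{On the Ginzburg--Landau Approximation of the General Ericksen--Leslie System: Stability and Non-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
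We show that, in three dimensions, solutions of the penalized Ericksen--Leslie system need not converge as the penalty parameter $\eps$ tends to zero. We construct finite-energy initial data, independent of $\eps$ and smooth except at one point, for which the director at a fixed positive time leans to one side of a plane along one sequence of values of $\eps$ and to the other side along another. The result holds for the full Leslie stress, with or without Parodi's relation, and for every choice of weak solutions, provided that the viscosity $\mu_4$ is large. Such data exist arbitrarily close to any smooth data, and they can be adapted to any prescribed sequence $\eps_n\to0$. For the simplified system of Lin and Liu we obtain non-convergence for every viscosity, with classical penalized solutions.
\smallskip

\noindent\textbf{Keywords}: Liquid crystal flows, Ericksen--Leslie system, Ginzburg--Landau approximation, lack of selection, self-similar solutions.\\
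\textbf{AMS Subject Classification}: 35B25, 35B35, 35Q35, 58E20, 76A15.
\end{abstract}

\section{Introduction}

A nematic liquid crystal flows like an ordinary liquid, while its elongated molecules share a local direction. In the theory of Ericksen and Leslie \cite{E61,Le68}, its state is described by a velocity $v$ and a director $d$ of unit length. The constraint $|d|=1$ is difficult both for analysis and for computation. Since the work of Lin and Liu \cite{LL95,LL00} it has usually been replaced by a Ginzburg--Landau penalty. Set
\[
F_\eps(d)=\frac{(|d|^2-1)^2}{4\eps^2},\qquad f_\eps(d)=\frac{(|d|^2-1)d}{\eps^2},\qquad h=\Delta d-f_\eps(d).
\]
The penalized system reads
\begin{align}
v_t+v\cdot\nabla v+\nabla P&=-\nabla\cdot(\nabla d\odot\nabla d)+\nabla\cdot\sigma,\qquad \nabla\cdot v=0,\label{e1}\\
d_t+v\cdot\nabla d-\Omega d-\gamma\lambda_2Ad&=\gamma h.\label{e2}
\end{align}
Here $A$ and $\Omega$ are the symmetric and skew parts of $\nabla v$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. With $N=d_t+v\cdot\nabla d-\Omega d$, the Leslie stress is
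\[
\sigma=\mu_1(d^TAd)\,d\otimes d+\mu_2N\otimes d+\mu_3d\otimes N+\mu_4A+\mu_5Ad\otimes d+\mu_6d\otimes Ad .
\]
We impose periodic conditions on $Q=(-\frac12,\frac12)^3$. The coefficients satisfy
\begin{gather*}
\lambda_1=\mu_2-\mu_3<0,\qquad \gamma=-1/\lambda_1,\qquad \lambda_2=\mu_5-\mu_6,\\
\mu_1\ge0,\qquad \mu_4>0,\qquad \mu_5+\mu_6\ge0,
\end{gather*}
together with one of the two dissipation conditions of Wu, Xu and Liu \cite{WXL}:
\begin{itemize}
\item \textbf{Case I} (with Parodi's relation): $\mu_2+\mu_3=\mu_6-\mu_5$ and $\gamma\lambda_2^2\le\mu_5+\mu_6$;
\item \textbf{Case II} (without it): $\gamma(\lambda_2-\mu_2-\mu_3)^2<4(\mu_5+\mu_6)$.
\end{itemize}

For fixed $\eps$, global well-posedness for regular data and large $\mu_4$ was proved in \cite{WXL}. Global weak solutions for all finite-energy data were constructed by Cavaterra, Rocca and Wu \cite{CRW}. The purpose of the penalty, however, is to recover the constrained flow as $\eps\to0$. Whether the penalized solutions converge is a question that goes back to Lin and Liu, and it is singled out as open in \cite{WXL}. The answers obtained so far are affirmative, under various restrictions. For regular data, convergence holds up to the first singular time, by Hong, Li and Xin \cite{HLX} and Feng, Hong and Mei \cite{FHM}. For finite-energy data and the simplified system, subsequences converge to weak solutions in two dimensions, by Kortum \cite{Ko}. The same is true in three dimensions if the initial director lies in a hemisphere, by Lin and Wang \cite{LW}. Weak solutions of the constrained equations are known not to be unique \cite{Co,GHL}. It therefore matters whether the penalty selects one of them, or whether the passage to a subsequence is essential.

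\textit{Summary of results}. We prove that the penalized solutions do not converge in general. For $K\ge1$ and $|\alpha|\le1$ consider the logarithmic spiral
\begin{equation}\label{spiral}
\varphi_\alpha(x)=\big(\cos\alpha\,\cos(K\log|x|),\ \cos\alpha\,\sin(K\log|x|),\ \sin\alpha\big),
\end{equation}
which is tilted out of the horizontal plane by the angle $\alpha$. Near the origin, our initial director is a spiral whose tilt varies slowly with the scale:
\begin{equation}\label{data}
d_0(x)=\varphi_{\delta g(\log(1/|x|))}(x).
\end{equation}
Here $\delta$ is a small constant and, for instance, $g(s)=\sin\log s$ for large $s$. Elsewhere $d_0$ is an arbitrary smooth unit field, and $v_0$ is an arbitrary smooth solenoidal field. Since $|\nabla d_0|\le C/|x|$, the energy is finite.

Theorem \ref{main} states that, if $\mu_4$ is large and $g(\log(1/\eps))=\pm1$, then every weak solution of \eqref{e1}--\eqref{e2} satisfies
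\[
\pm\frac1{|B_r|}\int_{B_r}d_3(x,r^2/\gamma)\,dx\ge c>0\qquad\text{for }L\eps\le r\le r_*.
\]
The constants $c$, $L$ and $r_*$ do not depend on $\eps$. Thus the solution at a fixed positive time remembers the sign of the initial tilt at distance $\eps$ from the origin, whatever the tilt is at larger distances. If $g$ oscillates, there is no limit as $\eps\to0$. Corollary \ref{dense} shows that this happens arbitrarily close to any smooth data, and that no sequence $\eps_n\to0$ gives convergence for all data.

In Theorem \ref{simple} we treat the simplified system of \cite{LL95} for every viscosity. There the penalized solutions are classical for $t>0$, and they have two different limit points, both of which are weak solutions of the constrained system.

The mechanism is hysteresis. The harmonic map heat flow from the untilted spiral $\varphi_0$ has two stable self-similar solutions, one in each hemisphere. At the scale $\eps$, the maximum principle chooses the hemisphere that contains the data. From then on, neither a small tilt of the opposite sign nor a weak backflow can reverse the choice. The main difficulty is that this must hold over an unbounded range of scales, for solutions known only to obey a global energy inequality, in a system that has no maximum principle itself. We reduce it to a rigidity statement in the energy class, Proposition \ref{isol}.

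Several ideas come from earlier work. Self-similar solutions of the harmonic map heat flow as a source of non-uniqueness were studied by Germain and Rupflin \cite{GR}; compare Jia and \v Sver\'ak \cite{JS} for the Navier--Stokes equations. The closest precedent is the paper of Germain, Ghoul and Miura \cite{GGM}. For corotational maps, they showed that singular data can generate two stable solutions, and they discussed selection by the Ginzburg--Landau regularization. Our uniqueness lemma in the hemisphere uses the convex function of Kendall \cite{Ke}, which refines an argument of J\"ager and Kaul \cite{JK}. Lack of selection by a physical regularization was proved for linear transport equations, by different methods, in \cite{CCS}.

\begin{remark}
We do not settle the following questions. First, our data are singular at one point, and we do not know whether convergence can fail for smooth data after a singularity has formed. Second, for the general Leslie stress we need $\mu_4$ to be large. Third, in that case we show that the limit points differ, but we do not determine which equations they satisfy.
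\end{remark}

\textit{Plan of the paper}. In Section 2 we derive scale-invariant estimates from the basic energy law and identify the limit problem for large $\mu_4$. In Section 3 we construct the two self-similar solutions, and in Section 4 we prove their stability. Section 5 contains the main theorem and Section 6 treats the simplified system. Two computations are deferred to Section 7.

\section{Basic Energy Law and Scale-invariant Estimates}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, on $Q$ or on $\R^3$. Constants $C$ depend only on $K$ and on the Leslie coefficients other than $\mu_4$.

\subsection{Weak solutions}

The energy and the dissipation are
\begin{align*}
\mathcal{E}&=\tfrac12\|v\|^2+\tfrac12\|\nabla d\|^2+\int_QF_\eps(d)\,dx,\\
\cD&=\int_Q\Big(\mu_1|d^TAd|^2+\frac{\mu_4}2|\nabla v|^2+q(h,Ad)\Big)dx,
\end{align*}
where
\[
q(h,B)=\gamma|h|^2+\gamma(\lambda_2+\mu_2+\mu_3)\,h\cdot B+\big(\mu_5+\mu_6+\gamma\lambda_2(\mu_2+\mu_3)\big)|B|^2 .
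\]
This is the dissipation in \cite[Section 2]{WXL}, with $N$ replaced by $\gamma h+\gamma\lambda_2Ad$. In Case I we have $q\ge\gamma|h|^2$. In Case II the form $q$ is positive definite. In both cases
\begin{equation}\label{coer}
\mu_4\|\nabla v\|^2+\|h\|^2\le C\cD .
\end{equation}

\begin{definition}
A pair $(v,d)$ is a \emph{weak solution} with data $(v_0,d_0)$ if, on every bounded time interval,
\[
v\in C_w(L^2)\cap L^2(H^1),\qquad d\in L^\infty(H^1)\cap L^2(H^2),\qquad d_t\in L^2(L^{3/2}),
\]
the data are attained, \eqref{e1} holds against smooth solenoidal test fields, \eqref{e2} holds almost everywhere, and
\begin{equation}\label{EI}
\mathcal{E}(t)+\int_0^t\cD\,ds\le\mathcal{E}(0)\qquad\text{for a.e. }t>0 .
\end{equation}
\end{definition}

Weak solutions exist in both cases for all solenoidal $v_0\in L^2$ and all $d_0\in H^1$; see \cite[Section 3]{CRW}. In Case II the energy inequality is recorded there with a smaller dissipation. The form \eqref{EI} results from the same passage to the limit, because $q$ is a nonnegative quadratic form. Note that $d\in C([0,T];L^2)$ and that the mean of $v$ is constant in time.

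\subsection{Estimates near the singular point}

\begin{definition}
Let $0<\delta\le1$. We call $(v_0,d_0)$ \emph{admissible with tilt $\delta$} if $v_0$ is smooth, periodic and solenoidal, $d_0$ is a periodic unit field that is smooth away from $\mathbb{Z}^3$, and \eqref{data} holds in some ball $B_{r_0}\subset Q$. Here $g:[0,\infty)\to[-1,1]$ is smooth, and $g'(s),g''(s)\to0$ as $s\to\infty$.
\end{definition}

Let $\mu_4\ge1$. We decrease $r_0$ so that
\begin{equation}\label{slow}
|g'(s)|+|g''(s)|\le1/\mu_4\qquad\text{for }s\ge\log(1/r_0).
\end{equation}
Then $|\nabla d_0|\le C|x|^{-1}$ and $|\Delta d_0|\le C|x|^{-2}$ in $B_{r_0}$. For a weak solution we put
\[
a=d-d_0,\qquad \cR=\tfrac12\|\nabla a\|^2+\int_QF_\eps(d)\,dx .
\]

\begin{lemma}\label{apriori}
For $\mu_4\ge1$ and admissible data there is a radius $r_*>0$, independent of $\eps$, with $r_*\le r_0/\mu_4$ and $r_*|\int_Qv_0|\le1/\mu_4$, that has the following property. If $\eps\le r\le r_*$ and $T=r^2/\gamma$, then every weak solution satisfies
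\begin{equation}\label{scale}
\esssup_{(0,T)}\cR+\int_0^T\cD\,dt\le Cr,\qquad \sup_{(0,T)}\|a\|^2\le Cr^3,
\end{equation}
and, for a.e. $t\in(0,T)$,
\begin{equation}\label{EIloc}
\cR(t)+\int_0^t\cD\,ds\le\int_{B_{r_0}}\Delta d_0\cdot a(t)\,dx+\frac{Cr}{\mu_4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the left side of the first inequality in \eqref{scale}, and let $Z=\sup_{(0,T)}\|a\|$. We denote by $C_1\ge1$ constants that may also depend on the data and on $\mu_4$, but not on $\eps$ or $r$.

By \eqref{EI}, $\|v\|+\|d\|_{H^1}\le C_1$, and therefore $\|\sigma\|_{L^1}\le C_1\cD^{1/2}$. Testing \eqref{e1} with $v_0$ gives
\[
|(v(t)-v_0,v_0)|\le C_1(r^2+rY^{1/2}).
\]
Since $F_\eps(d_0)=0$, we have
\[
\mathcal{E}(t)-\mathcal{E}(0)=\cR+\tfrac12\|v-v_0\|^2+(v-v_0,v_0)-\int_Q\Delta d_0\cdot a .
\]
Hence \eqref{EI} yields
\begin{equation}\label{a1}
\cR(t)+\int_0^t\cD\,ds\le\int_{B_{r_0}}\Delta d_0\cdot a(t)+C_1(Z+r^2+rY^{1/2}).
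\end{equation}
Splitting the integral at $|x|=r$, we find
\begin{equation}\label{a2}
\int_{B_{r_0}}\frac{|a|}{|x|^{2}}\le Cr^{1/2}\|a\|_{L^6}+Cr^{-1/2}\|a\|\le Cr^{1/2}Y^{1/2}+Cr^{-1/2}Z .
\end{equation}

To estimate $Z$, multiply \eqref{e2} by $a$:
\[
\tfrac12\tfrac{d}{dt}\|a\|^2=\gamma(h,a)-(v\cdot\nabla d_0,a)+\big((\Omega+\gamma\lambda_2A)d,a\big).
\]
Hardy's inequality gives $\|v\cdot\nabla d_0\|\le C\|\nabla v\|+C_1$. Moreover $|d||a|\le2|a|+2\big||d|^2-1\big|$, as one sees by treating $|d|\le2$ and $|d|>2$ separately. So the last term is at most $C\|\nabla v\|(\|a\|+\eps\cR^{1/2})$. Integrating and using \eqref{coer}, we obtain
\[
Z^2\le CrY^{1/2}Z+C_1r^2Z+C\eps rY .
\]
As $\eps\le r$, it follows that $Z\le CrY^{1/2}+C_1r^2$. Now \eqref{a1} and \eqref{a2} give
\[
Y\le(C+C_1r^{1/2})\,r^{1/2}Y^{1/2}+C_1r^{3/2}.
\]
Choose $r_*$ so small that, in addition to the two stated conditions, $C_1r_*^{1/2}\le1/\mu_4$. Then \eqref{scale} follows, and \eqref{a1} becomes \eqref{EIloc}.
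\end{proof}

\subsection{The limit problem}

Let $R_\theta$ be the rotation by the angle $\theta$ about $e_3$. For a map $u$ of $(x,t)$ define
\[
(T_ru)(x,t)=R_{-K\log r}\,u(rx,r^2t),\qquad \Pi_ru=(T_ru)(\cdot,1).
\]
Then $T_r\varphi_\alpha=\varphi_\alpha$ and $\Pi_sT_r=\Pi_{sr}$.

\begin{definition}
Let $0\le\kappa\le1$ and $|\alpha|\le1$. The class $\cS_\kappa(\alpha)$ consists of the maps $d:\R^3\times[0,1]\to\R^3$ with the following properties.
\begin{itemize}
\item The difference $a=d-\varphi_\alpha$ lies in $L^\infty(0,1;H^1(\R^3))$, with $a_t\in L^2(\R^3\times(0,1))$ and $a(0)=0$.
\item If $\kappa>0$, then $d_t=\Delta d-f_\kappa(d)$. If $\kappa=0$, then $|d|=1$ and
\begin{equation}\label{hmf}
d\times d_t=\partial_i(d\times\partial_id).
\end{equation}
\item With the convention $F_0=0$, for a.e. $t$,
\begin{equation}\label{EIlim}
\tfrac12\|\nabla a(t)\|^2+\int_{\R^3}F_\kappa(d(t))+\int_0^t\|d_t\|^2ds\le\int_{\R^3}\Delta\varphi_\alpha\cdot a(t).
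\end{equation}
\end{itemize}
\end{definition}

For unit fields, \eqref{hmf} is equivalent to the harmonic map heat flow $d_t=\Delta d+|\nabla d|^2d$; see \cite{Ch}. The class $\cS_0(\alpha)$ is invariant under $T_r$ for $r\le1$. Reflection of the third component maps $\cS_\kappa(\alpha)$ onto $\cS_\kappa(-\alpha)$. We have $\|a(t)\|^2\le t\int_0^t\|d_t\|^2$. So the argument of \eqref{a2} with $r=\sqrt t$ gives, for all $d\in\cS_\kappa(\alpha)$ and $t\le1$,
\begin{equation}\label{limbd}
\esssup_{(0,t)}\Big(\|\nabla a\|^2+\int F_\kappa(d)\Big)+\int_0^t\|d_t\|^2ds\le Ct^{1/2},\qquad\|a(t)\|^2\le Ct^{3/2}.
\end{equation}

\begin{lemma}\label{compact}
In each of the following situations, a subsequence of $u_k$ converges in $C([0,1];L^2_\loc(\R^3))$ to an element of $\cS_\kappa(\alpha)$.
\begin{enumerate}
\item[(i)] $u_k\in\cS_{\kappa_k}(\alpha_k)$, where $\kappa_k\to\kappa=0$ and $\alpha_k\to\alpha$.
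\item[(ii)] $u_k=T_{r_k}[d_k(\cdot,\cdot/\gamma)]$. Here $(v_k,d_k)$ is a weak solution with parameter $\eps_k$, viscosity $\mu_4=m_k\to\infty$, and admissible data with tilt $\delta_k$ and function $g_k$. The radii satisfy $\eps_k\le r_k\le r_{*,k}$, and
\[
\eps_k/r_k\to\kappa,\qquad\delta_kg_k(\log(1/r_k))\to\alpha .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (ii). The proof of (i) is the same, with no velocity and with \eqref{limbd} in place of Lemma \ref{apriori}.

By \eqref{slow} and $r_{0,k}/r_k\ge m_k$, the maps $u_k(0)$ converge to $\varphi_\alpha$ in $C^2_\loc(\R^3\setminus\{0\})$. In $B_{r_{0,k}/r_k}$ they satisfy $|\nabla u_k(0)|\le C|x|^{-1}$ and $|\Delta u_k(0)|\le C|x|^{-2}$. Put
\[
a_k=u_k-u_k(0),\quad h_k=\Delta u_k-f_{\eps_k/r_k}(u_k),\quad V_k(x,t)=\frac{r_k}\gamma v_k\Big(r_kx,\frac{r_k^2t}\gamma\Big).
\]
By \eqref{scale} and \eqref{coer}, on the period cell $r_k^{-1}Q$ and for $0<t<1$, the sequence $a_k$ is bounded in $L^\infty(H^1)$, the sequence $h_k$ is bounded in $L^2(L^2)$, and $\iint|\nabla V_k|^2\le C/m_k$. The mean of $V_k$ tends to zero. The Sobolev inequality on the cell is scale invariant, so $V_k\to0$ in $L^2(H^1_\loc)$. By \eqref{e2},
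\[
|\partial_tu_k-h_k|\le|V_k||\nabla u_k|+C|\nabla V_k||u_k|\longrightarrow0\qquad\text{in }L^2(L^{3/2}_\loc).
\]
By the Aubin--Lions lemma, a subsequence of $u_k$ converges in $C([0,1];L^5_\loc)$ to a map $d$, and $h_k\rightharpoonup d_t$ weakly in $L^2_\loc$. If $\kappa>0$, the equation for $d$ follows at once. If $\kappa=0$, then $|d|=1$, and we pass to the limit in $u_k\times h_k=\partial_i(u_k\times\partial_iu_k)$.

It remains to pass to the limit in \eqref{EIloc}, divided by $r_k$. In the rescaled integral on the right, the region $|x|>R$ contributes at most $CR^{-1/2}$. On $B_R$ the integral converges, because $|x|^{-2}\in L^{5/4}(B_R)$. So the right side tends to $\int\Delta\varphi_\alpha\cdot(d-\varphi_\alpha)$. On the left we use lower semicontinuity. In Case I the rescaled dissipation is at least $\|h_k\|^2$. In Case II the rescaled fields $Ad$ are bounded in $L^2(L^2)$ and tend to zero in $L^2(L^{3/2}_\loc)$. Hence they tend weakly to zero, and the convexity of $q$ gives the same lower bound in the limit. This proves \eqref{EIlim}.
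\end{proof}

\section{Self-similar Solutions of the Limit Problem}

\subsection{Tilted data}

We use the following fact three times. Suppose that $\Psi\ge0$ lies in $L^\infty(0,1;L^1(\R^3))$, that $\|\Psi(t)\|_{L^1}\to0$ as $t\to0$, and that $(\partial_t-\Delta)\Psi\le M\Psi$ in distributions for a constant $M$. Then $\Psi=0$. This follows by testing with spatial cutoffs and applying Gronwall's inequality.

\begin{lemma}\label{tilted}
Let $0<\alpha\le1$. There is exactly one $D^\alpha\in\cS_0(\alpha)$ with $D^\alpha_3\ge\sin\alpha$. It depends only on $(|x|,t)$, and $T_rD^\alpha=D^\alpha$ for $r\le1$. If $\kappa_k>0$, $\kappa_k\to0$ and $d_k\in\cS_{\kappa_k}(\alpha)$, then $d_k\to D^\alpha$ in $C([0,1];L^2_\loc)$.
\end{lemma}

\begin{proof}
Let $d\in\cS_\kappa(\alpha)$ with $\kappa>0$. The function $\Psi=(|d|-1)_+^2\le|a|^2$ is subcaloric, so $|d|\le1$. Thus $(\partial_t-\Delta)d_3=bd_3$ with $0\le b\le\kappa^{-2}$. Now $\Psi=(\sin\alpha-d_3)_+^2\le|a|^2$ satisfies $(\partial_t-\Delta)\Psi\le2\kappa^{-2}\Psi$. Hence $d_3\ge\sin\alpha$.

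The classes $\cS_\kappa(\alpha)$ are nonempty, by Lemma \ref{compact}(ii) with $g_k\equiv1$ and $\delta_k=\alpha$. By Lemma \ref{compact}(i), any sequence $d_k$ as in the statement has a limit point in $\cS_0(\alpha)$ whose third component is at least $\sin\alpha$.

Let $d,d'$ be two such elements of $\cS_0(\alpha)$. Following \cite{Ke}, put
\begin{equation}\label{kendall}
\Psi=\Big(\frac{1-d\cdot d'}{d_3d_3'-c}\Big)^m,\qquad c=\tfrac12\sin^2\alpha,
\end{equation}
with an integer $m\ge2+1/(2c^2)$. We check in Section \ref{appA} that $(\partial_t-\Delta)\Psi\le0$. Since $\Psi$ is bounded by a multiple of $|d-d'|^2$, we get $d=d'$. Uniqueness implies the symmetries and the convergence of the whole sequence.
\end{proof}

\subsection{Escape from the plane}

Let $\varrho(y)=e^{|y|^2/4}$, and write $\varrho(s)$ for its value at $|y|=s$. Define
\[
\beta(r)=\frac1{2r^2\varrho(r)}\int_0^rs^2\varrho(s)\,ds .
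\]
This function does not depend on $K$, and $0<\beta(r)\le C/(1+r)$. \emph{From now on we fix $K\ge1$ so large that}
\begin{equation}\label{K}
K^2\int\beta(|y|)^2\xi^2\varrho\,dy>\int|\nabla\xi|^2\varrho\,dy\qquad\text{for some }\xi\in C_c^\infty(\R^3).
\end{equation}
By Lemma \ref{compact}(i), there is a sequence $\alpha_j\downarrow0$ along which $D^{\alpha_j}$ converges to some $D\in\cS_0(0)$. We set
\[
E^\alpha=D^\alpha(\cdot,1),\qquad E=D(\cdot,1),\qquad\omega=D\times D_t .
\]
Thus $D(x,t)=R_{(K/2)\log t}E(x/\sqrt t)$, the map $E$ is radial, and $E_3\ge0$.

\begin{proposition}\label{expander}
The profile $E$ is smooth and $E_3>0$. The fields $D_t(\cdot,1)$ and $D_{tt}(\cdot,1)$ belong to $H^m(\R^3)$ for every $m$. There is a bounded function $\Theta$, tending to zero at infinity, such that
\begin{equation}\label{Theta}
t|\nabla D|^2+t|\omega|+t^{3/2}|\nabla\omega|+t^2\big|\partial_t|\nabla D|^2\big|\le\Theta(x/\sqrt t).
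\end{equation}
Finally, $D$ satisfies \eqref{EIlim} with equality.
\end{proposition}

\begin{proof}
Both $E$ and $E^\alpha$ are weak solutions in $H^1_\loc$ of
\begin{equation}\label{profile}
\nabla\cdot(\varrho\nabla E)+\varrho|\nabla E|^2E=\tfrac K2\varrho\,e_3\times E .
\end{equation}
For $r=|y|>0$ this is an ordinary differential equation, so $E$ is smooth there. Since $E'\cdot E=0$, the function $M(r)=r^2\varrho|E'|$ satisfies $|M'|\le\frac K2r^2\varrho$. It therefore has a limit at $r=0$. This limit is zero, because $\int_0^1r^2|E'|^2dr<\infty$. Hence
\begin{equation}\label{grad}
|\nabla E(y)|\le K\beta(|y|)\le C/(1+|y|),
\end{equation}
and elliptic regularity shows that $E$ is smooth on $\R^3$.

Test the third component of \eqref{profile} for $E^\alpha$ with $\xi^2/E^\alpha_3$. This gives
\[
\int|\nabla E^\alpha|^2\xi^2\varrho\le\int|\nabla\xi|^2\varrho\qquad\text{for all }\xi\in C_c^\infty(\R^3).
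\]
By lower semicontinuity the same holds for $E$. Suppose that $E_3\equiv0$. Then $E=(\cos\vartheta,\sin\vartheta,0)$ with $(r^2\varrho\vartheta')'=\frac K2r^2\varrho$. So $|\nabla E|=K\beta$, which contradicts \eqref{K}. The strong maximum principle now gives $E_3>0$.

By \eqref{grad} and interior parabolic estimates, all derivatives of $D$ are bounded on $\R^3\times[\frac12,1]$. By interpolation with \eqref{grad}, those of positive order tend to zero as $|x|\to\infty$. Scaling gives \eqref{Theta}. The field $W=D_t$ is square integrable and solves the linear system
\begin{equation}\label{jacobi}
W_t=\Delta W+|\nabla D|^2W+2(\nabla D:\nabla W)D .
\end{equation}
Interior $L^2$ estimates give the stated $H^m$ bounds.

Finally, let $b=D-\varphi_0$. Since $\Delta\varphi_0\in H^{-1}(\R^3)$, for $t>0$ we have
\[
\frac{d}{dt}\Big(\tfrac12\|\nabla b\|^2-\int\Delta\varphi_0\cdot b\Big)=-\int\Delta D\cdot D_t=-\|D_t\|^2 .
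\]
The expression in brackets is a multiple of $\sqrt t$ by scaling. Integration from $0$ gives equality in \eqref{EIlim}.
\end{proof}

\section{Stability of the Self-similar Solution}

\subsection{Linear stability}

\begin{lemma}\label{gap}
There is $c_0>0$ such that
\[
J(U):=\int\big(|\nabla U|^2-|\nabla E|^2|U|^2\big)\varrho\,dy\ge c_0\int|U|^2\varrho\,dy
\]
for all $U\in H^1(\varrho\,dy;\R^3)$ with $U\cdot E=0$.
\end{lemma}

\begin{proof}
The third component of \eqref{profile} gives $J(U)=\int E_3^2|\nabla(U/E_3)|^2\varrho$ for $U\in C_c^\infty$. By density and Fatou's lemma,
\[
J(U)\ge\int E_3^2|\nabla(U/E_3)|^2\varrho\qquad\text{for all }U\in H^1(\varrho\,dy).
\]
The embedding $H^1(\varrho\,dy)\subset L^2(\varrho\,dy)$ is compact \cite{EK}, and $\nabla E$ is bounded. If the lemma failed, there would thus be a nonzero $U$ with $U\cdot E=0$ and $J(U)=0$. Then $U=E_3\,p$ for a constant vector $p\ne0$, and $p\cdot E\equiv0$. Since $E-\varphi_0\in L^2$, we get $p\cdot\varphi_0\in L^2(\R^3)$. This forces $p$ to be parallel to $e_3$, which contradicts $E_3>0$.
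\end{proof}

\begin{lemma}\label{liouville}
Let $W$ solve \eqref{jacobi} on $\R^3\times(0,1]$, with $W\cdot D=0$ and $\|W(t)\|^2\le t^{3/2}$. Then $W=0$.
\end{lemma}

\begin{proof}
Interior estimates show that $W$ is smooth and bounded. For $s\le0$ put $U(\cdot,s)=\Pi_{e^{s/2}}W$. Then $\|U(s)\|\le1$, $U\cdot E=0$, and
\[
U_s=\Delta U+\tfrac12y\cdot\nabla U+|\nabla E|^2U-\tfrac K2e_3\times U+2(\nabla E:\nabla U)E .
\]
The last two terms are orthogonal to $U$. Hence $|U|$ is a subsolution of $\partial_s=\Delta+\frac12y\cdot\nabla+|\nabla E|^2$.

Choose $R$ such that $|\nabla E|^2\le\frac12$ outside $B_R$. The function $\phi=e^{-|y|^2/5}$ satisfies $\Delta\phi+\frac12y\cdot\nabla\phi\le-\phi$. Choose $M$ such that $|U|\le M\phi$ on $B_{R+1}\times(-\infty,0]$. Then $z=(|U|-M\phi)_+$ satisfies
\[
z_s\le\Delta z+\tfrac12y\cdot\nabla z+\tfrac12z,\qquad\text{and so}\qquad\tfrac12\tfrac d{ds}\|z\|^2\le\big(-\tfrac34+\tfrac12\big)\|z\|^2 .
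\]
Since $\|z\|$ is bounded on $(-\infty,0]$, we get $z=0$.

Consequently $\int|U|^2\varrho$ is bounded on $(-\infty,0]$. Test the equation with $\zeta^2\varrho\,U$, where the cutoff $\zeta$ increases to $1$. This shows that $U(s)\in H^1(\varrho\,dy)$ for a.e. $s$, and that
\[
\frac12\frac d{ds}\int|U|^2\varrho=-J(U)\le-c_0\int|U|^2\varrho .
\]
Boundedness as $s\to-\infty$ now gives $U=0$.
\end{proof}

\subsection{Rigidity in the energy class}

Elements of $\cS_0(0)$ are not known to have any partial regularity. The next inequality replaces it. Its essential feature is that every term on the right contains an undifferentiated factor $w$.

\begin{lemma}\label{relative}
Let $d\in\cS_0(0)$ and $w=d-D$. For a.e. $t$,
\begin{multline}\label{rel}
\tfrac12\|\nabla w(t)\|^2+\int_0^t\|w_t\|^2ds\le\tfrac12\int|\nabla D|^2|w|^2(t)\\
+\int_0^t\!\!\int\Big(\omega\cdot(w\times w_t)+\partial_i\omega\cdot(w\times\partial_iw)-\tfrac12|w|^2\,\partial_t|\nabla D|^2\Big).
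\end{multline}
\end{lemma}

The proof is given in Section \ref{appB}. We measure closeness of profiles by
\[
\dist(U,U')=\int_{\R^3}\min\{1,|U-U'|\}\,e^{-|y|}dy,
\]
which is a metric for local convergence in measure.

\begin{proposition}\label{isol}
There is $\eta>0$ with the following property. If $d\in\cS_0(0)$ and $\dist(\Pi_rd,E)\le\eta$ for all $r\in(0,1]$, then $d=D$.
\end{proposition}

\begin{proof}
Otherwise there are $d_k\in\cS_0(0)$, different from $D$, such that $\sup_r\dist(\Pi_rd_k,E)\to0$. Put $w_k=d_k-D$ and
\[
\cN_k(t)=\esssup_{(0,t)}\|\nabla w_k\|^2+\int_0^t\|\partial_tw_k\|^2ds,\qquad n_k=\sup_{0<t\le1}\frac{\cN_k(t)}{\sqrt t}.
\]
By \eqref{limbd}, $0<n_k\le C$. After replacing $d_k$ by $T_{r_k}d_k$ for suitable $r_k\le1$, we may assume that
\begin{equation}\label{norm}
\cN_k(t)\le n_k\sqrt t\quad(0<t\le1),\qquad\cN_k(1)\ge n_k/2 .
\end{equation}
The maps $W_k=n_k^{-1/2}w_k$ then satisfy
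\[
\|\nabla W_k(t)\|^2\le t^{1/2},\qquad\int_0^1\|\partial_tW_k\|^2dt\le1,\qquad\|W_k(t)\|^2\le t^{3/2}.
\]
Along a subsequence, $n_k$ converges, $W_k\to W$ in $C([0,1];L^2_\loc)$, and the first derivatives of $W_k$ converge weakly.

\textbf{Step 1.} We claim that $W=0$. If $\lim n_k>0$, this is clear, since $w_k(t)\to0$ locally in measure. Suppose that $n_k\to0$. From $2D\cdot w_k=-|w_k|^2$ we get $W\cdot D=0$. Subtract the equations \eqref{hmf} for $d_k$ and $D$, and divide by $n_k^{1/2}$. The quadratic terms $n_k^{1/2}W_k\times\partial_tW_k$ and $n_k^{1/2}W_k\times\partial_iW_k$ tend to zero in $L^1$. Therefore
\[
D\times W_t+W\times D_t=\partial_i(D\times\partial_iW+W\times\partial_iD),
\]
that is, $D\times(W_t-\Delta W-|\nabla D|^2W)=0$. Applying $\partial_t-\Delta$ to $W\cdot D=0$ gives $D\cdot(W_t-\Delta W)=2\nabla D:\nabla W$. So $W$ solves \eqref{jacobi}, and Lemma \ref{liouville} proves the claim.

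\textbf{Step 2.} Let $\ell_k(t)=\|\Theta(\cdot/\sqrt t)W_k(t)\|$. Then $\ell_k(t)\le Ct^{3/4}$. Since $\Theta$ tends to zero at infinity and $W_k\to0$ locally, $\ell_k\to0$ uniformly on $[t_0,1]$ for every $t_0>0$. From \eqref{rel} and \eqref{Theta} we obtain
\[
\frac{\cN_k(1)}{n_k}\le C\sup_{0<t\le1}\frac{\ell_k(t)}{t^{1/4}}+C\Big(\int_0^1\frac{\ell_k(t)^2}{t^2}\,dt\Big)^{1/2}+C\int_0^1\frac{\ell_k(t)}{t^{5/4}}\,dt .
\]
All three terms tend to zero, the last two by dominated convergence. This contradicts \eqref{norm}.
\end{proof}

We write $E^+=E$ and $E^-=(E_1,E_2,-E_3)$. By reflection, Proposition \ref{isol} also holds for $E^-$ and the corresponding self-similar solution.

\section{Non-convergence for Large Viscosity $\mu_4$}

For a weak solution of \eqref{e1}--\eqref{e2} with admissible data, extended periodically to $\R^3$, we put
\[
u(x,t)=d(x,t/\gamma),\qquad\rho_\pm(r)=\dist(\Pi_ru,E^\pm).
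\]
The functions $\rho_\pm$ are continuous for $r>0$. If $\eps\le r\le r_*$, then $\|\Pi_ru-E^\pm\|_{L^2(B_1)}\le C$ by \eqref{scale}. Treating the set where $|\Pi_ru-E^\pm|>1$ by the Cauchy--Schwarz inequality, we get
\[
\int_{B_1}|\Pi_ru-E^\pm|\le C\rho_\pm(r)^{1/2}.
\]
Proposition \ref{isol} remains true if $\eta$ is decreased. So we may fix $\eta$ such that, for $\eps\le r\le r_*$,
\begin{equation}\label{obs}
\rho_\pm(r)\le\eta\quad\Longrightarrow\quad\pm\frac1{|B_r|}\int_{B_r}d_3(x,r^2/\gamma)\,dx\ge c:=\frac1{2|B_1|}\int_{B_1}E_3>0 .
\end{equation}

\subsection{Persistence of the hemisphere}

\begin{lemma}\label{trap}
There is $\Lambda>1$ with the following property. Let $\mu_4\ge\Lambda$, and consider a weak solution whose data are admissible with tilt $\delta\le1/\Lambda$. Suppose that $\eps\le r_1\le r_*/\Lambda$ and that $\rho_\pm<\eta$ on $[r_1,\Lambda r_1]$. Then $\rho_\pm<\eta$ on $[r_1,r_*]$.
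\end{lemma}

\begin{proof}
Otherwise, for each integer $k\ge2$ there is a counterexample with $\Lambda=k$. We may assume that the sign is the same for all $k$. Let $r_k\le r_{*,k}$ be the first radius after $r_{1,k}$ at which $\rho_\pm=\eta$. Then $r_k\ge kr_{1,k}\ge k\eps_k$. By Lemma \ref{compact}(ii), a subsequence of $T_{r_k}u_k$ converges to some $d\in\cS_0(0)$. For fixed $s\in(0,1]$ and large $k$ we have $r_{1,k}\le sr_k\le r_k$. Hence
\[
\dist(\Pi_sd,E^\pm)\le\eta\quad\text{for }0<s\le1,\qquad\dist(\Pi_1d,E^\pm)=\eta .
\]
By Proposition \ref{isol}, the first statement implies $\Pi_1d=E^\pm$. This contradicts the second.
\end{proof}

\subsection{Selection at the scale $\eps$}

Fix $\delta$ among the numbers $\alpha_j$ so that
\[
\delta\le1/\Lambda,\qquad\dist(E^\delta,E)<\eta/3 .
\]
By Lemma \ref{tilted}, we can then fix $\kappa\in(0,1/\Lambda]$ such that every $d\in\cS_\kappa(\delta)$ satisfies $\dist(\Pi_sd,E^\delta)<\eta/3$ for $1/\Lambda\le s\le1$. By reflection and the triangle inequality,
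\begin{equation}\label{entrylim}
\dist(\Pi_sd,E^\pm)<\tfrac23\eta\qquad\text{for }d\in\cS_\kappa(\pm\delta),\quad 1/\Lambda\le s\le1 .
\end{equation}

\begin{lemma}\label{entry}
There is $\mu_*\ge\Lambda$ with the following property. Let $\mu_4\ge\mu_*$, and consider a weak solution whose data are admissible with tilt $\delta$. If $g(\log(1/\eps))=\pm1$ and $r:=\eps/\kappa\le r_*$, then $\rho_\pm<\eta$ on $[r/\Lambda,r]$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\mu_4=m_k\to\infty$ and a fixed sign. By \eqref{slow},
\[
\big|g_k(\log(1/r_k))\mp1\big|\le m_k^{-1}\log(1/\kappa)\to0 .
\]
By Lemma \ref{compact}(ii), a subsequence of $T_{r_k}u_k$ converges to some $d\in\cS_\kappa(\pm\delta)$. Then $\dist(\Pi_{sr_k}u_k,\Pi_sd)\to0$ uniformly for $1/\Lambda\le s\le1$. This contradicts \eqref{entrylim}.
\end{proof}

\subsection{The main result}

\begin{theorem}[Non-convergence]\label{main}
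Fix $K$ as in \eqref{K}, and fix Leslie coefficients other than $\mu_4$ that satisfy Case I or Case II. There are positive constants $\delta$, $c$, $L$, $\mu_*$, depending only on these, such that the following holds.

Let $\mu_4\ge\mu_*$, and let $(v_0,d_0)$ be admissible with tilt $\delta$. Then there is $r_*>0$ such that, for every $\eps>0$ with $g(\log(1/\eps))=\pm1$, every weak solution of \eqref{e1}--\eqref{e2} with these data satisfies
\begin{equation}\label{mainest}
\pm\frac1{|B_r|}\int_{B_r}d_3(x,r^2/\gamma)\,dx\ge c\qquad\text{for }L\eps\le r\le r_* .
\end{equation}
In particular, suppose that $g$ takes each of the values $1$ and $-1$ at arbitrarily large arguments. Then, for any choice of weak solutions $(v_\eps,d_\eps)$ and any $t\in(0,r_*^2/\gamma]$, the directors $d_\eps(t)$ have no limit in the sense of distributions as $\eps\to0$.
\end{theorem}

\begin{proof}
Let $L=1/\kappa$ and assume $L\eps\le r_*$. Put $r_1=L\eps/\Lambda$, so that $r_1\ge\eps$. Lemma \ref{entry} gives $\rho_\pm<\eta$ on $[r_1,\Lambda r_1]$. Lemma \ref{trap} extends this to $[r_1,r_*]$, and \eqref{obs} gives \eqref{mainest}. The maps $d_\eps(t)$ are bounded in $L^2$. So convergence in distributions would imply convergence of the averages in \eqref{mainest}, which is impossible.
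\end{proof}

\begin{corollary}\label{dense}
Let $\mu_4\ge\mu_*$ and $2\le p<3$. Let $\eps_n\to0$ be any sequence, and let $(v_0,\bar d_0)$ be any smooth periodic data with $\nabla\cdot v_0=0$ and $|\bar d_0|=1$. Arbitrarily close to $\bar d_0$ in $W^{1,p}$ there is a unit field $d_0$ with the following property. For no choice of weak solutions with data $(v_0,d_0)$, and for no $T>0$, does $d_{\eps_n}$ converge in the sense of distributions on $Q\times(0,T)$.
\end{corollary}

\begin{proof}
Choose a subsequence along which the gaps between the numbers $s_k=\log(1/\eps_{n_k})$ tend to infinity. There is a smooth $g$ with values in $[-1,1]$ such that $g(s_k)=(-1)^k$ and $g',g''\to0$. Define $d_0$ by \eqref{data} in $B_{r_0}$, and let $d_0=\bar d_0$ outside $B_{2r_0}$. The first map is radial, and the second is nearly constant on $B_{2r_0}$. So they can be joined smoothly, with $|\nabla d_0|\le C/r_0$ in the annulus. Then $\|d_0-\bar d_0\|_{W^{1,p}}\to0$ as $r_0\to0$.

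By \eqref{EI} and \eqref{e2}, the sequence $d_{\eps_n}$ is bounded in $L^\infty(H^1)$, and its time derivative is bounded in $L^2(L^{3/2})$. It is therefore precompact in $C([0,T];L^2)$. Convergence in distributions would imply convergence at every time, contrary to \eqref{mainest}.
\end{proof}

\begin{remark}
The field $\bar d_0$ may be constant and $v_0$ may vanish. Thus non-convergence occurs for data of arbitrarily small energy, and Parodi's relation does not prevent it.
\end{remark}

\section{The Simplified System with Arbitrary Viscosity}

The system of Lin and Liu \cite{LL95} is
\begin{equation}\label{LL}
\begin{gathered}
v_t+v\cdot\nabla v+\nabla P=\nu\Delta v-\nabla\cdot(\nabla d\odot\nabla d),\qquad\nabla\cdot v=0,\\
d_t+v\cdot\nabla d=\Delta d-f_\eps(d).
\end{gathered}
\end{equation}
In the constrained version, $|d|=1$ and $-f_\eps(d)$ is replaced by $|\nabla d|^2d$. We consider \eqref{LL} on $\R^3$ with $v_0=0$. Let $d_0$ be a unit field that depends only on $|x|$, is smooth for $x\ne0$, is constant outside $B_{1/2}$, and satisfies \eqref{data} near the origin.

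Let $d_\eps$ be the unique bounded solution of $d_t=\Delta d-f_\eps(d)$ with initial value $d_0$. It is global, radial and smooth for $t>0$, and it satisfies the energy equality. The force $\nabla\cdot(\nabla d_\eps\odot\nabla d_\eps)$ is a radial vector field, hence a gradient. So $(0,d_\eps)$ is a classical solution of \eqref{LL} for $t>0$, for every $\nu>0$.

\begin{theorem}\label{simple}
Fix $K$ as in \eqref{K}. There are positive constants $\delta,c,L$ such that, for all data as above, the solutions $d_\eps$ satisfy \eqref{mainest} with $\gamma=1$ and some $r_*>0$, whenever $g(\log(1/\eps))=\pm1$.

If $g$ takes both values $\pm1$ at arbitrarily large arguments, then there are two sequences $\eps_n^\pm\to0$ along which $d_\eps$ converges in $C([0,T];L^2_\loc)$, for every $T$, to two different maps $d^\pm$. Both pairs $(0,d^\pm)$ are global weak solutions of the constrained system, and both satisfy the energy inequality.
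\end{theorem}

\begin{proof}
In Sections 2 and 5, the momentum equation and the viscosity were used only to control the terms that contain $v$. When $v\equiv0$ these terms are absent. The proofs then apply on $\R^3$, with $\gamma=1$, $\cD=\|h\|^2$, and with $\mu_4$ regarded as a free parameter in \eqref{slow} and in the choice of $r_*$. This gives \eqref{mainest}.

By the energy equality, we can extract convergent subsequences from the values of $\eps$ with $g(\log(1/\eps))=\pm1$. As in Lemma \ref{compact}, the limits $d^\pm$ are unit fields that solve \eqref{hmf} and satisfy the energy inequality. They differ by \eqref{mainest}. Finally, let $\psi$ be a solenoidal test field and write $x=r\theta$ with $|\theta|=1$. Since $d^\pm$ is radial,
\[
\int_{\R^3}\nabla d^\pm\odot\nabla d^\pm:\nabla\psi\,dx=\int_0^\infty r^2|\partial_rd^\pm|^2\,\frac{d}{dr}\Big(\int_{\mathbb{S}^2}\psi(r\theta)\cdot\theta\,d\theta\Big)dr=0,
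\]
because $\psi$ has zero flux through every sphere. So the momentum equation holds with $v=0$.
\end{proof}

\begin{remark}
Theorem \ref{simple} also shows that the penalization of Chen and Struwe \cite{Ch,CS} for the harmonic map heat flow from $\R^3$ to $\mathbb{S}^2$ need not converge for fixed finite-energy data.
\end{remark}

\section{Appendices}

\subsection{The convexity inequality}\label{appA}

We show that the function \eqref{kendall} is subcaloric. Write $\mathcal{L}=\partial_t-\Delta$ and
\begin{gather*}
w=d-d',\qquad G=1-d\cdot d'=\tfrac12|w|^2,\qquad p=d_3d_3'-c\ge c,\\
z=G/p,\qquad e=|\nabla d|^2+|\nabla d'|^2 .
\end{gather*}
The maps $d,d'$ are bounded, their first derivatives lie in $L^2_\loc$, and $\mathcal{L}d,\mathcal{L}d'\in L^1_\loc$. So the chain rule for $\mathcal{L}$ holds in distributions. It gives
\[
\mathcal{L}G=eG-|\nabla w|^2,\qquad\mathcal{L}p=e(p+c)-2\nabla d_3\cdot\nabla d_3',
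\]
and hence
\[
p\,\mathcal{L}z=2\nabla z\cdot\nabla p-|\nabla w|^2-cez+2z\nabla d_3\cdot\nabla d_3' .
\]
Where $z>0$ we have
\[
|\nabla w|^2\ge\frac{|\nabla G|^2}{2G}=\frac{|p\nabla z+z\nabla p|^2}{2zp}\ge\nabla z\cdot\nabla p+\frac{z|\nabla p|^2}{2p}.
\]
Moreover, $\nabla p=d_3'\nabla d_3+d_3\nabla d_3'$ satisfies
\[
4p\,\nabla d_3\cdot\nabla d_3'\le|\nabla p|^2\le2e .
\]
It follows that
\[
p\,\mathcal{L}z\le\nabla z\cdot\nabla p-cez\le\frac{|\nabla z|^2}{2cz},\qquad\text{so}\qquad z\,\mathcal{L}z\le\frac{|\nabla z|^2}{2c^2}.
\]
The last inequality is trivial where $z=0$. Therefore
\[
\mathcal{L}(z^m)=mz^{m-2}\big(z\,\mathcal{L}z-(m-1)|\nabla z|^2\big)\le0 .
\]

\subsection{Proof of Lemma \ref{relative}}\label{appB}

Subtract the energy equality for $D$ from the inequality \eqref{EIlim} for $d$. This gives
\[
\tfrac12\|\nabla w\|^2-\int\Delta D\cdot w+\int_0^t\big(\|w_t\|^2+2(D_t,w_t)\big)ds\le0 .
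\]
We have $\Delta D=D_t-|\nabla D|^2D$ and $D\cdot w=-\frac12|w|^2$. By scaling and \eqref{limbd},
\[
\|D_t\|\le Ct^{-1/4},\qquad\|D_{tt}\|\le Ct^{-5/4},\qquad\|w\|\le Ct^{3/4}.
\]
Hence $(D_t,w)(t)=\int_0^t[(D_{tt},w)+(D_t,w_t)]\,ds$, and we obtain
\begin{equation}\label{b1}
\tfrac12\|\nabla w\|^2+\int_0^t\|w_t\|^2ds\le\tfrac12\int|\nabla D|^2|w|^2+\int_0^t\big[(D_{tt},w)-(D_t,w_t)\big]ds .
\end{equation}

Next, subtract the equations \eqref{hmf} for $d$ and $D$, and test with $\omega(t)\in H^m(\R^3)$. For a.e. $t$,
\begin{multline}\label{b2}
\int\omega\cdot(D\times w_t+w\times D_t+w\times w_t)\\
=-\int\partial_i\omega\cdot(D\times\partial_iw+w\times\partial_iD+w\times\partial_iw).
\end{multline}
Since $\omega\times D=D_t$ and $D_t\times\omega=|D_t|^2D$, the terms on the left that are linear in $w$ equal
\[
(D_t,w_t)+\int|D_t|^2D\cdot w .
\]
After an integration by parts, the linear terms on the right equal
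\[
\int w\cdot(\Delta\omega\times D+2\partial_i\omega\times\partial_iD).
\]
Using $D_t=\omega\times D$ and the time derivative of the equation for $D$, we compute
\begin{align*}
\Delta\omega\times D+2\partial_i\omega\times\partial_iD&=\Delta D_t-\omega\times\Delta D\\
&=\Delta D_t+|\nabla D|^2D_t+|D_t|^2D\\
&=D_{tt}+\big(|D_t|^2-\partial_t|\nabla D|^2\big)D .
\end{align*}
Inserting this in \eqref{b2} and using $D\cdot w=-\frac12|w|^2$ once more, we find
\[
(D_{tt},w)-(D_t,w_t)=\int\Big(\omega\cdot(w\times w_t)+\partial_i\omega\cdot(w\times\partial_iw)-\tfrac12|w|^2\,\partial_t|\nabla D|^2\Big).
\]
Together with \eqref{b1}, this proves \eqref{rel}. \qed

\begin{thebibliography}{99}

\bibitem{CRW} C. Cavaterra, E. Rocca and H. Wu, Global weak solution and blow-up criterion of the general Ericksen--Leslie system for nematic liquid crystal flows, J. Differential Equations 255 (2013), 24--57.

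\bibitem{Ch} Y. Chen, The weak solutions to the evolution problems of harmonic maps, Math. Z. 201 (1989), 69--74.

\bibitem{CS} Y. Chen and M. Struwe, Existence and partial regularity results for the heat flow for harmonic maps, Math. Z. 201 (1989), 83--103.

\bibitem{CCS} M. Colombo, G. Crippa and M. Sorella, Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence, Ann. PDE 9 (2023).

\bibitem{Co} J.-M. Coron, Nonuniqueness for the heat flow of harmonic maps, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 335--344.

\bibitem{E61} J. L. Ericksen, Conservation laws for liquid crystals, Trans. Soc. Rheol. 5 (1961), 23--34.

\bibitem{EK} M. Escobedo and O. Kavian, Variational problems related to self-similar solutions of the heat equation, Nonlinear Anal. 11 (1987), 1103--1133.

\bibitem{FHM} Z. Feng, M.-C. Hong and Y. Mei, Convergence of the Ginzburg--Landau approximation for the Ericksen--Leslie system, SIAM J. Math. Anal. 52 (2020), 481--523.

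\bibitem{GGM} P. Germain, T.-E. Ghoul and H. Miura, On uniqueness for the harmonic map heat flow in supercritical dimensions, Comm. Pure Appl. Math. 70 (2017), 2247--2299.

\bibitem{GR} P. Germain and M. Rupflin, Selfsimilar expanders of the harmonic map flow, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 743--773.

\bibitem{GHL} H. Gong, T. Huang and J. Li, Nonuniqueness of nematic liquid crystal flows in dimension three, J. Differential Equations 263 (2017), 8630--8648.

\bibitem{HLX} M.-C. Hong, J. Li and Z. Xin, Blow-up criteria of strong solutions to the Ericksen--Leslie system in $\R^3$, Comm. Part. Diff. Eq. 39 (2014), 1284--1328.

\bibitem{JK} W. J\"ager and H. Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields, Manuscripta Math. 28 (1979), 269--291.

\bibitem{JS} H. Jia and V. \v Sver\'ak, Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?, J. Funct. Anal. 268 (2015), 3734--3766.

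\bibitem{Ke} W. S. Kendall, Convexity and the hemisphere, J. London Math. Soc. 43 (1991), 567--576.

\bibitem{Ko} J. Kortum, Concentration-cancellation in the Ericksen--Leslie model, Calc. Var. Partial Differential Equations 59 (2020), arXiv:1912.10429.

\bibitem{Le68} F. M. Leslie, Some constitutive equations for liquid crystals, Arch. Ration. Mech. Anal. 28 (1968), 265--283.

\bibitem{LL95} F.-H. Lin and C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, Comm. Pure Appl. Math. 48 (1995), 501--537.

\bibitem{LL00} F.-H. Lin and C. Liu, Existence of solutions for the Ericksen--Leslie system, Arch. Ration. Mech. Anal. 154 (2000), 135--156.

\bibitem{LW} F.-H. Lin and C. Wang, Global existence of weak solutions of the nematic liquid crystal flow in dimension three, Comm. Pure Appl. Math. 69 (2016), 1532--1571.

\bibitem{WXL} H. Wu, X. Xu and C. Liu, On the general Ericksen--Leslie system: Parodi's relation, well-posedness and stability, Arch. Ration. Mech. Anal. 208 (2013), 59--107.

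\end{thebibliography}

\end{document}
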